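\documentclass[a4paper,10pt]{article}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Eh}{\mathrm{Eh}}

\title{Necessary and sufficient conditions\\ for the time scaled independence of\\ multi-dimensional continuous time quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ide, Konno and Narimatsu showed that the continuous time quantum walk (CTQW) of a product of birth and death chains has independent, time scaled coordinates. We determine when this happens for a general reversible chain on a finite or infinite box, whose selection and death probabilities may depend on the whole state. If the coordinates are independent for a single starting vertex, then each of them is the CTQW on the axis through that vertex. The chain itself need not be a product. On every finite $d$-dimensional box, the least number of starting corners that forces a product is exactly $d-1$, and on the hypercube we classify all the starting sets that do so. For an arbitrary Hamiltonian on a connected finite graph, independence from all vertices is decided at order $t^6$, and this order is sharp.
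\end{abstract}

\section{Introduction}
Quantum walks are unitary analogues of random walks, and have become a standard tool in quantum information and in the study of transport on graphs \cite{kempe,konno,portugal}. A continuous time quantum walk (CTQW) is generated by a Hermitian matrix. Every reversible Markov chain provides one, namely the symmetrization of its transition matrix.

Birth and death chains, with the Ehrenfest model \cite{karmc} as the basic example, form a natural class for this construction. Ide, Konno and Narimatsu \cite{ikn} studied the $d$-dimensional chain that selects the $l$-th dimension with a fixed probability $q_l$ and moves that coordinate by a $1$-dimensional chain $P_l$. We call it a \emph{product chain}. Their main theorem is the \emph{time scaled independence}: the coordinates of the CTQW are independent, and the $l$-th one is the CTQW of $P_l$ run at speed $q_l$. They deduced a binomial law and a central limit theorem. The mechanism is the tensor factorization of the evolution on a Cartesian product \cite{moore,godsil}. Akahori et al.\ \cite{akahori} extended the formula to hierarchical walks. All these results assume a product structure at the outset.

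The results that we know in the opposite direction have different hypotheses. Durt \cite{durt} and Gemmer and Mahler \cite{gemmer} showed that a Hamiltonian has no interaction term if \emph{every} product state stays unentangled. Evans, Sturmfels and Uhler \cite{esu} characterized the chains on a box whose directional parts commute. Jaming and Mayeli \cite{jaming} recovered the initial state from the position probabilities when the Hamiltonian is known.

In this paper, we turn the theorem of \cite{ikn} into an equivalence, using only the distribution of the position. Theorem \ref{main} gives a necessary and sufficient condition for independence from one starting vertex, and shows that such independence is always of the time scaled form. The condition holds for many chains that are not products (Proposition \ref{ehren}). Theorem \ref{corners} finds how many starting corners are needed to exclude them. Theorem \ref{general} is a converse for arbitrary finite graphs, with holding probabilities and complex weights allowed.

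Section \ref{defi} introduces the models, beginning with a $2$-dimensional example, and then the CTQW. Section \ref{result} contains the results and their proofs. Section \ref{summary} lists what remains open.

\section{Definition}\label{defi}
\subsection{The multi-dimensional models}
\subsubsection{A $2$-dimensional example}\label{example}
On $\{0,\dots,N_1\}\times\dots\times\{0,\dots,N_d\}$, with $N=N_1+\dots+N_d$, the Ehrenfest model is
\[
P_{\Eh}(x,x+e_l)=\frac{N_l-x_l}{N},\qquad P_{\Eh}(x,x-e_l)=\frac{x_l}{N},
\]
where $e_l$ is the $l$-th unit vector. Its stationary distribution $\pi_{\Eh}$ is the product of the binomial distributions $B(N_l,1/2)$.

Take $d=2$ and $N_1=N_2=2$. The eight outer edges form a cycle. Multiply the transition probabilities across them, in both directions, alternately by $1+\eta$ and $1-\eta$, where $0<\eta<1$. The new matrix is stochastic and reversible for $\pi_{\Eh}$. It selects the first dimension with probability $1/2$ at the center and $(1\pm\eta)/2$ at the corners, so it is not a product chain. We will see in Subsection \ref{ctqw} that its CTQW from the center still has independent coordinates.

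\subsubsection{Multi-dimensional birth and death chains}
Let $d\ge2$ and $V=V_1\times\dots\times V_d$, where each $V_l$ is a finite or infinite interval of $\mathbb Z$ with at least two points. Put $|x|=\sum_l|x_l|$, and join $x$ and $x'$ by an edge when $|x-x'|=1$. We write $x[l,k]$ for $x$ with its $l$-th coordinate replaced by $k$.

A \emph{chain} on $V$ is a transition matrix $P$ that is reversible for a positive measure $\pi$ and satisfies $P(x,x')>0$ exactly when $|x-x'|=1$. If $V$ is finite, $\pi$ is normalized. As in \cite{ikn}, the chain moves at every step, but now all probabilities may depend on the whole state. The matrix
\[
J(x,x')=\pi(x)^{1/2}P(x,x')\pi(x')^{-1/2}=\sqrt{P(x,x')P(x',x)}
\]
is symmetric, and has norm at most $1$ on $\ell^2(V)$.

We denote the Kronecker sum by $\bigoplus_lA_l=\sum_lI\otimes\dots\otimes A_l\otimes\dots\otimes I$. A product chain is $P=\bigoplus_lq_lP_l$, where $q_l>0$, $\sum_lq_l=1$ and $P_l$ is a chain on $V_l$. For it, $J=\bigoplus_lq_lJ_l$, where $J_l$ is the symmetrization of $P_l$.

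For any chain and any $j\in V$, we restrict $J$ to the axes through $j$:
\begin{equation}\label{axes}
H_l(k,k')=J\bigl(j[l,k],j[l,k']\bigr)\quad(k,k'\in V_l),\qquad K=\bigoplus_{l=1}^dH_l .
\end{equation}
For a product chain, $H_l=q_lJ_l$ and $K=J$.

\subsection{CTQW}\label{ctqw}
The CTQW from $j$ has state $\Psi_t=e^{itJ}|j\rangle$. Its position $Y(t)=(Y^{(1)}(t),\dots,Y^{(d)}(t))$ has the distribution
\[
\PP_j(Y(t)=x)=|\Psi_t(x)|^2 .
\]
We say that $P$ \emph{factorizes from $j$} if the coordinates of $Y(t)$ are independent under $\PP_j$ for each $t\in\RR$.

We will use the standard quotient argument for equitable partitions (see \cite{bachman}), in the following form.
\begin{itemize}
\item[(Q)] Let two chains $P,P'$ on a finite $V$ have the same $\pi$. Suppose that $P'$ preserves the space of functions of $|x-j|$ and that $P=P'$ on this space. Then the two CTQWs from $j$ coincide.
\end{itemize}
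Indeed, $|j\rangle$ lies in this space, so $P^n|j\rangle=P'^n|j\rangle$ and hence $J^n|j\rangle=J'^n|j\rangle$ for all $n$. Taking $P'=P_{\Eh}$ and $j=(1,1)$ proves the claim in Subsection \ref{example}.

\section{Results}\label{result}
We begin with a single starting vertex.

\begin{theorem}\label{main}
Let $P$ be a chain on $V$, let $j\in V$, and define $H_l$ and $K$ by Eq.~\eqref{axes}. The following are equivalent.
\begin{itemize}
\item[(a)] The set of times at which the coordinates of $Y(t)$ are independent under $\PP_j$ has an accumulation point in $\RR$.
\item[(b)] $e^{itJ}|j\rangle=\bigotimes_{l=1}^de^{itH_l}|j_l\rangle$ for all $t$.
\item[(c)] $J^n|j\rangle=K^n|j\rangle$ for all $n\ge1$.
\end{itemize}
Suppose that these conditions hold and $V$ is finite. Then $\pi$ is the product of its marginals $\pi_l$, the averages
\begin{equation}\label{average}
q_lP_l(k,k\pm1)=\frac1{\pi_l(k)}\sum_{x:\,x_l=k}\pi(x)P(x,x\pm e_l)
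\end{equation}
define a product chain $\bigoplus_lq_lP_l$ with $q_lJ_l=H_l$, and
\begin{equation}\label{tsi}
\PP_j(Y(t)=x)=\prod_{l=1}^d\bigl|\langle x_l|e^{iq_ltJ_l}|j_l\rangle\bigr|^2\qquad(t\in\RR,\ x\in V).
\end{equation}
\end{theorem}

By (b), the conditions are equivalent to factorization from $j$. The main theorem of \cite{ikn} is Eq.~\eqref{tsi} in the case $J=K$. For finite $V$, it is enough to check (c) for $n\le|V|$, by the Cayley--Hamilton theorem.

The proof uses three classical facts. Let $\mathcal B$ be the set of entire functions of exponential type that are real and bounded on $\RR$, and let $\tau(f)$ be the type of $f$.
\begin{itemize}
\item[(E1)] If $f=\sum_na_nz^n/n!$, then $\tau(f)=\limsup_n|a_n|^{1/n}$ \cite[Chapter 2]{boas}.
\item[(E2)] If $f\in\mathcal B$, then $|f(z)|\le e^{\tau(f)|\mathrm{Im}\,z|}\sup_\RR|f|$ \cite[Chapter 6]{boas}. In particular, $f$ is constant if $\tau(f)=0$.
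\item[(E3)] If $f,g\in\mathcal B$ are nonzero, then $\tau(fg)=\tau(f)+\tau(g)$.
\end{itemize}
For (E3), the Paley--Wiener--Schwartz theorem shows that $f$ is the Fourier transform of a distribution whose support has convex hull $[-\tau(f),\tau(f)]$; the hull is symmetric because $f$ is real. By the Titchmarsh--Lions theorem, these hulls add under convolution \cite[Theorems 7.3.1 and 4.3.3]{hormander}.

\begin{proof}[Proof of Theorem \ref{main}]
The right-hand side of (b) is $e^{itK}|j\rangle$, so (b) and (c) are equivalent. Clearly (b) implies (a). We assume (a) and prove (b). The idea is that the probability current of one coordinate has too small an exponential type to depend on the motion of the others.

\emph{Step 1: the types.} Since $V$ is bipartite,
\[
\phi_x(t):=i^{-|x-j|}\Psi_t(x)=\sum_{m\ge0}(-1)^mJ^{|x-j|+2m}(x,j)\frac{t^{|x-j|+2m}}{(|x-j|+2m)!}.
\]
Thus $\phi_x\in\mathcal B$, and $\phi_x(t)>0$ for small $t>0$. We have $J^{n+1}(x',j)\ge J(x',x)J^n(x,j)$, so (E1) and connectedness show that $\tau(\phi_x)$ does not depend on $x$.

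For a bounded operator $B$, the function $\langle\Psi_t,B\Psi_t\rangle=\langle j|e^{-itJ}Be^{itJ}|j\rangle$ belongs to $\mathcal B$ whenever it is real on $\RR$. This applies to all probabilities below. By (a) and the identity theorem, the coordinates are independent at all times.

Fix $l$ and write $x=(k,y)$, where $k=x_l$ and $y$ collects the other coordinates. Let $\alpha_k(t)$ and $\beta_y(t)$ be the two marginal distributions. Then
\begin{equation}\label{indep}
\phi_{(k,y)}^2=\alpha_k\beta_y .
\end{equation}
By (E3), the type $\Omega=\tau(\alpha_k)$ does not depend on $k$.

Put $A_k=\sum_{k'\le k}\alpha_{k'}\in\mathcal B$. Then $\tau(A_k)\le\Omega$. This is clear for a finite sum. For an infinite sum, the partial sums are bounded by $e^{\Omega|\mathrm{Im}\,z|}$ by (E2), and Montel's theorem gives the same bound for $A_k$.

\emph{Step 2: the current.} Let $k,k+1\in V_l$. Put $\varepsilon_k=1$ if $k<j_l$, and $\varepsilon_k=-1$ otherwise. Let $Q$ be the projection onto $\{x:x_l\le k\}$. Then
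\begin{equation}\label{current}
A_k'=i\langle\Psi_t,(QJ-JQ)\Psi_t\rangle=2\varepsilon_k\sum_yJ\bigl((k,y),(k+1,y)\bigr)\phi_{(k,y)}\phi_{(k+1,y)} .
\end{equation}
For any $y$ and $y'$, the entire functions
\[
\phi_{(k,y)}\phi_{(k+1,y)}\beta_{y'}\quad\text{and}\quad\phi_{(k,y')}\phi_{(k+1,y')}\beta_y
\]
have the same square by Eq.~\eqref{indep}. Both are positive for small $t>0$, so they are equal. Summing over $y'$ gives
\[
\phi_{(k,y)}\phi_{(k+1,y)}=\beta_y\gamma_k,\qquad\gamma_k:=\sum_{y'}\phi_{(k,y')}\phi_{(k+1,y')}.
\]
The function $\gamma_k$ has the form $\langle\Psi_t,B\Psi_t\rangle$, so it lies in $\mathcal B$. Moreover $\gamma_k^2=\alpha_k\alpha_{k+1}$, whence $\tau(\gamma_k)=\Omega$. Eq.~\eqref{current} becomes
\[
A_k'=2\varepsilon_ka_k\gamma_k,\qquad a_k(t):=\sum_yJ\bigl((k,y),(k+1,y)\bigr)\beta_y(t).
\]
Here $a_k\in\mathcal B$ is positive on $\RR$. By (E3) and (E1),
\[
\tau(a_k)+\Omega=\tau(A_k')\le\Omega .
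\]
Therefore $a_k$ is constant by (E2), and its value is $a_k(0)=H_l(k,k+1)$.

\emph{Step 3: the marginal walk.} Write $j=(j_l,y_0)$. Since $\beta_{y_0}(0)=1$, the functions $f_k=\phi_{(k,y_0)}/\sqrt{\beta_{y_0}}$ are analytic near $0$. They satisfy $f_k^2=\alpha_k$ and $f_kf_{k+1}=\gamma_k$. Dividing $\alpha_k'=A_k'-A_{k-1}'$ by $2f_k\not\equiv0$, we obtain
\[
f_k'=\varepsilon_kH_l(k,k+1)f_{k+1}-\varepsilon_{k-1}H_l(k-1,k)f_{k-1},
\]
where terms outside $V_l$ are omitted. Hence $\chi_k=i^{|k-j_l|}f_k$ solves $\chi'=iH_l\chi$ coordinatewise, with $\chi(0)=|j_l\rangle$. This determines all derivatives at $0$, so $\chi_k(t)=\langle k|e^{itH_l}|j_l\rangle$ near $0$. By analyticity, $\alpha_k(t)=|\langle k|e^{itH_l}|j_l\rangle|^2$ for all $t$.

This holds for every $l$. So $\phi_x$ and $\prod_li^{-|x_l-j_l|}\langle x_l|e^{itH_l}|j_l\rangle$ have the same square. Both are positive for small $t>0$, and (b) follows.

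\emph{Step 4: finite $V$.} Condition (b) extends to complex times:
\begin{equation}\label{heat}
u_t:=e^{tJ}|j\rangle=\bigotimes_lg_{l,t},\qquad g_{l,t}:=e^{tH_l}|j_l\rangle .
\end{equation}
Let $q_l>0$ be the Perron eigenvalue of $H_l$, and $v_l$ its positive unit eigenvector. The corresponding pair for $J$ is $1$ and $\sqrt\pi$. Letting $t\to\infty$ in Eq.~\eqref{heat}, we find $\sum_lq_l=1$ and $\sqrt\pi=\bigotimes_lv_l$. Thus
\[
P_l(k,k'):=\frac{H_l(k,k')v_l(k')}{q_lv_l(k)}
\]
is a chain on $V_l$ with stationary distribution $\pi_l=v_l^2$ and $J_l=H_l/q_l$. Now (b) gives Eq.~\eqref{tsi}.

Put $W=J-K$. Then $Wu_t=0$ and $W\sqrt\pi=0$, so
\begin{align*}
0&=\langle\sqrt\pi,(QW-WQ)u_t\rangle\\
&=\bigl[v_l(k)g_{l,t}(k+1)-v_l(k+1)g_{l,t}(k)\bigr]\sum_yW\bigl((k,y),(k+1,y)\bigr)\prod_{m\ne l}v_m(y_m)g_{m,t}(y_m).
\end{align*}
The bracket is not identically zero, because its two terms vanish at $t=0$ to different orders. Hence the sum vanishes identically. Letting $t\to\infty$ gives
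\[
H_l(k,k+1)=\sum_yJ\bigl((k,y),(k+1,y)\bigr)\prod_{m\ne l}\pi_m(y_m).
\]
Multiplying by $v_l(k+1)/v_l(k)$, or by its inverse, yields Eq.~\eqref{average}.
\end{proof}

For rational transition probabilities, one observation time is enough.

\begin{corollary}\label{onetime}
Let $V$ be finite and let the entries of $P$ be algebraic numbers. If the coordinates are independent under $\PP_j$ at one algebraic time $t\ne0$, then Eq.~\eqref{tsi} holds at all times.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{onetime}]
The eigenvalues of $J$ and the entries of its spectral projections are algebraic. So $\PP_j(Y(t)=x)-\prod_l\PP_j(Y^{(l)}(t)=x_l)$ is a finite sum $\sum_\omega c_\omega e^{i\omega t}$, with algebraic $c_\omega$ and distinct algebraic $\omega$. By the Lindemann--Weierstrass theorem \cite[Theorem 1.4]{baker}, exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers. Thus all $c_\omega$ vanish, and Theorem \ref{main} applies.
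\end{proof}

For the next two results, let $V_l=\{0,\dots,N_l\}$ and let $E$ be the edge set of $V$. A \emph{corner} is a vertex $j$ with $j_l\in\{0,N_l\}$ for all $l$. We first find all chains that share the binomial law of the Ehrenfest model.

\begin{proposition}\label{ehren}
Let $j$ be a corner. The following are equivalent.
\begin{itemize}
\item[(a)] For every $t$, the variables $|Y^{(l)}(t)-j_l|$ are independent under $\PP_j$, with distributions $B(N_l,\sin^2(t/N))$.
\item[(b)] $\pi=\pi_{\Eh}$, and from every $x$ the chain steps toward $j$ with probability $|x-j|/N$.
\end{itemize}
These chains form a convex set of dimension $|E|-2|V|+N+2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{ehren}]
By reflection, we may take $j=0$. The chain $P_{\Eh}$ satisfies (b). It satisfies (a) by \cite[Theorem 3.1 and Proposition 3.2]{ikn}, with $q_l=N_l/N$. So (b) implies (a) by (Q).

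Assume (a). By Theorem \ref{main},
\[
\PP_0(Y^{(l)}(t)=k)\sim\Bigl(H_l(0,1)\cdots H_l(k-1,k)\frac{t^k}{k!}\Bigr)^2\qquad(t\to0),
\]
so the marginals determine $H_l$. Hence $K$ is the symmetrization of $P_{\Eh}$, and $\pi=\pi_{\Eh}$ by Step 4 above. Condition (c) of Theorem \ref{main} gives $(P-P_{\Eh})P_{\Eh}^n|0\rangle=0$ for all $n$. The vector $P_{\Eh}^n|0\rangle$ is a function of $|x|$ that vanishes for $|x|>n$ and is positive for $|x|=n$. So these vectors span all functions of $|x|$. Applying $P-P_{\Eh}$ to the function $|x|$ gives (b).

Let $\Gamma_n$ be the graph of edges between $\{|x|=n\}$ and $\{|x|=n+1\}$, for $0\le n<N$. Condition (b) prescribes the sum of the edge weights $\pi_{\Eh}(x)P(x,x')$ at each vertex of each $\Gamma_n$, and $P_{\Eh}$ gives a positive solution. The graph $\Gamma_n$ is connected and bipartite, so it leaves $|E(\Gamma_n)|-|V(\Gamma_n)|+1$ free parameters. Summing over $n$ gives the dimension.
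\end{proof}

On the hypercube $\{0,1\}^d$, this dimension is $(d-4)2^{d-1}+d+2$. For comparison, all chains on it have $d2^{d-1}-1$ parameters, and the product chains have only $d-1$. The binomial law of \cite{ikn}, and with it the Gaussian limit, holds for this whole family.

Next we ask which starting vertices force a product. A nonempty set $S\subset V$ is \emph{determining} if every chain that factorizes from each $j\in S$ is a product chain. The \emph{sign vector} $\sigma$ of a corner $j$ has $\sigma_l=1$ if $j_l=0$, and $\sigma_l=-1$ if $j_l=N_l$. For a set $S$ of corners, let $r(S)$ be the dimension of the real span of its sign vectors.

\begin{theorem}\label{corners}
\begin{itemize}
\item[(i)] If $d=2$, every single vertex on the boundary of $V$ is determining.
\item[(ii)] The set $\{0,N_1e_1,\dots,N_{d-2}e_{d-2}\}$ is determining.
\item[(iii)] A set $S$ of corners with $r(S)\le d-2$ is not determining.
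\item[(iv)] A set $S\subset V=\{0,1\}^d$ is determining if and only if $r(S)\ge d-1$.
\end{itemize}
In particular, on every finite box the least size of a determining set of corners is $d-1$.
\end{theorem}

The example in Subsection \ref{example} shows that (i) can fail for an interior vertex.

\begin{proof}[Proof of Theorem \ref{corners}]
Suppose that $P$ factorizes from each $j\in S$. By Eq.~\eqref{average}, the matrices $H_l$ and $K$ are the same for all $j\in S$. The symmetric matrix $W=J-K$ is supported on edges, and $P$ is a product chain if $W=0$. For each $j\in S$, the vector in Eq.~\eqref{heat} satisfies
\[
Wu_t=0,\qquad u_t(x)=c(x)t^{|x-j|}(1+O(t)),\qquad c(x)>0 .
\]
The lowest power of $t$ in $(Wu_t)(x)$ gives
\begin{equation}\label{inward}
\sum_{x':\,|x'-j|=|x-j|-1}W(x,x')c(x')=0 .
\end{equation}
If every term in Eq.~\eqref{inward} vanishes, then the coefficient of $t^{|x-j|+1}$ gives
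\begin{equation}\label{outward}
\sum_{x':\,|x'-j|=|x-j|+1}W(x,x')c(x')=0 .
\end{equation}

(i) We may assume $j_2=0$. Let $\Gamma_n$ be the graph of edges between the vertices at distances $n$ and $n+1$ from $j$. Each column $\{x_1=k\}$ contains at most two of its vertices, and at most one of its edges joins two given adjacent columns. So $\Gamma_n$ is a forest. Suppose that $W$ vanishes on $\Gamma_0,\dots,\Gamma_{n-1}$. By Eqs.~\eqref{inward} and \eqref{outward}, the edge weights $W(x,x')c(x)c(x')$ sum to zero at every vertex of $\Gamma_n$. Removing leaves one at a time shows that they all vanish. By induction, $W=0$.

(ii) For the corner $0$, dividing Eq.~\eqref{inward} by $c(x)$ gives
\[
\sum_{l:\,x_l>0}\frac{x_l\,W(x,x-e_l)}{H_l(x_l-1,x_l)}=0 .
\]
For the corner $N_me_m$ with $m\le d-2$, only the $m$-th term changes. Subtracting the two equations, we get
\[
\frac{x_m\,W(x,x-e_m)}{H_m(x_m-1,x_m)}=\frac{(N_m-x_m)\,W(x,x+e_m)}{H_m(x_m,x_m+1)},
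\]
where the left side is $0$ for $x_m=0$. By induction on $x_m$, the matrix $W$ vanishes in direction $m$. So only the directions $d-1$ and $d$ remain. On each slice with $x_1,\dots,x_{d-2}$ fixed, $W$ annihilates $g_{d-1,t}\otimes g_{d,t}$, taken for $j=0$. The argument of (i) gives $W=0$.

(iii) Since $S$ is nonempty, $d\ge3$. Put $z(x)=(N_l-2x_l)_{l=1}^d$, so that $z(j)=(N_l\sigma_l)_l$ for a corner $j$. There are linearly independent vectors $a,b$ orthogonal to $z(j)$ for all $j\in S$. Then $M=ab^T-ba^T$ is nonzero and antisymmetric, and $Mz(j)=0$ on $S$. For small $\eta>0$, define
\[
P(x,x\pm e_l)=P_{\Eh}(x,x\pm e_l)\bigl(1\pm\eta(-1)^{|x|}(Mz(x))_l\bigr).
\]
The row sums equal $1+\eta(-1)^{|x|}z(x)^TMz(x)/N=1$. Since $M_{ll}=0$, the correction factor is the same in both directions of an edge. So $P$ is reversible for $\pi_{\Eh}$. For $j\in S$, the mean change of $|x-j|$ in one step differs from that of $P_{\Eh}$ by
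\[
\eta(-1)^{|x|}z(j)^TMz(x)/N=0 .
\]
Thus condition (b) of Proposition \ref{ehren} holds, and $P$ factorizes from every $j\in S$.

Choose $l,m$ with $M_{lm}\ne0$, and $n\notin\{l,m\}$. If $P$ were a product chain, $(-1)^{|x|}(Mz(x))_l$ would be constant on $\{x_l=0\}$. Comparing $x$ with $x+e_n$ would give $(Mz(x))_l=M_{ln}$ for both $x=0$ and $x=e_m$. These two values differ by $2M_{lm}$, a contradiction.

(iv) By (iii), we may assume $r(S)\ge d-1$. We identify $S$ with its set of sign vectors, so $\dim S^\perp\le1$. Let $s=s(x)$ be the sign vector of $x$, let $x^l$ be its neighbor in direction $l$, and put $w_l(x)=W(x,x^l)=w_l(x^l)$. The two entries of $g_{l,t}$ are $\cosh q_lt$ and $\sinh q_lt$. So $Wu_t=0$ gives the identity of meromorphic functions
\begin{equation}\label{tanh}
\sum_lw_l(x)(\tanh q_lt)^{s_l\sigma_l}=0\qquad(x\in V,\ \sigma\in S).
\end{equation}
Suppose $W\ne0$. Among the directions $l$ with $w_l\not\equiv0$, let $C_-$ consist of those with the smallest $q_l$, say $q_-$, and $C_+$ of those with the largest, say $q_+$. Define $b^\pm(x)\in\RR^d$ by $b^\pm_l(x)=s_lw_l(x)$ for $l\in C_\pm$, and $b_l^\pm(x)=0$ otherwise.

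As $t\to\infty$, we have $(\tanh qt)^{\pm1}=1\mp2e^{-2qt}+O(e^{-4qt})$. At $t=i\pi/(2q_+)$, the only terms of Eq.~\eqref{tanh} with a pole are those with $l\in C_+$ and $s_l=\sigma_l$. The coefficient of $e^{-2q_-t}$ and the residue at this pole give
\begin{equation}\label{two}
b^-(x)\cdot\sigma=0,\qquad b^+(x)\cdot(s+\sigma)=0\qquad(x\in V,\ \sigma\in S).
\end{equation}

We claim that all vectors $b^+(x)$ lie on one line $\RR\nu$. If $C_+=C_-$, they lie in $S^\perp$, and the claim holds. Otherwise $C_+$ and $C_-$ are disjoint, and $S^\perp$ is spanned by a nonzero vector $b^-(x)$ supported on $C_-$. Consider the space of vectors $b$ supported on $C_+$ for which $b\cdot\sigma$ is the same for all $\sigma\in S$. It contains every $b^+(x)$, by Eq.~\eqref{two}. It meets $S^\perp$ only in $0$, so $b\mapsto b\cdot\sigma$ is injective on it. This proves the claim.

Take $l\in C_+$ and $x$ with $w_l(x)\ne0$. Then $\nu_l\ne0$, and both $b^+(x)$ and $b^+(x^l)$ are nonzero. Eq.~\eqref{two} gives $\nu\cdot(s(x)+\sigma)=\nu\cdot(s(x^l)+\sigma)=0$. Subtracting yields $\nu_l=0$, a contradiction.
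\end{proof}

Finally we pass to general graphs. Let $V_1,\dots,V_d$ be arbitrary finite sets, and let $H$ be a Hermitian matrix on $V=V_1\times\dots\times V_d$. Its graph joins $x\ne x'$ when $H(x,x')\ne0$. Define $\PP_j$ with $H$ in place of $J$, and for $l\ne m$ put
\[
C_j^{lm}(k,k';t)=\PP_j\bigl(Y^{(l)}(t)=k,\,Y^{(m)}(t)=k'\bigr)-\PP_j\bigl(Y^{(l)}(t)=k\bigr)\PP_j\bigl(Y^{(m)}(t)=k'\bigr).
\]

\begin{theorem}\label{general}
If the graph of $H$ is connected, the following are equivalent.
\begin{itemize}
\item[(a)] $C_j^{lm}(k,k';t)=o(t^6)$ as $t\to0$, for all $j$, $l\ne m$, $k$ and $k'$.
\item[(b)] $H=G\bigl(\bigoplus_lH_l\bigr)G^*$ for some diagonal unitary $G$ and Hermitian matrices $H_l$.
\item[(c)] The coordinates are independent for every starting vertex and every time.
\end{itemize}
In (a), $o(t^6)$ cannot be replaced by $O(t^6)$.
\end{theorem}

The leading short time terms used below are those of \cite{szigeti}. The passage from relations on squares to a Kronecker sum is similar to the proof of \cite[Theorem 3.1]{esu}.

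\begin{proof}[Proof of Theorem \ref{general}]
Conjugation by $G$ does not change any $\PP_j$. So (b) implies (c), and (c) implies (a). Assume (a).

\emph{Step 1: order $t^2$.} Let $x$ and $j$ differ in the coordinates $l$ and $m$. The events $Y^{(l)}(t)=x_l$ and $Y^{(m)}(t)=x_m$ have probability $O(t^2)$, and their intersection has probability at least $t^2|H(x,j)|^2+O(t^3)$. Hence $H(x,j)=0$. So every edge changes exactly one coordinate.

\emph{Step 2: order $t^4$.} Choose two values of the $l$-th coordinate and two of the $m$-th, label each pair $0,1$, and fix the other coordinates. This gives a square $00,10,01,11$. For $j=00$, the coefficient of $t^4$ in $C_j^{lm}(1,1;t)$ gives
\begin{equation}\label{square}
\bigl|H(11,10)H(10,00)+H(11,01)H(01,00)\bigr|=2|H(10,00)|\,|H(01,00)| .
\end{equation}
The left side is $|H^2(11,00)|$, which is unchanged if we start from $11$. Let $\mu,\mu'$ be the moduli of $H$ on the two sides in direction $l$, and $\nu,\nu'$ those in direction $m$. The four starting corners give $\mu\nu=\mu'\nu'$ and $\mu\nu'=\mu'\nu$.

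Consequently, if two adjacent sides are edges, then all four are, and $\mu=\mu'$, $\nu=\nu'$. Eq.~\eqref{square} is then an equality in the triangle inequality, so the two products on its left are equal. Thus two consecutive steps of a path in different directions can be interchanged without changing the product of the entries of $H$.

Fix $o\in V$. Let $A_l$ be the off-diagonal part of $H$ on the $l$-th axis through $o$, and put $A=\bigoplus_lA_l$. Given $x$, take a path from $o[l,x_l]$ to $x$ and move its steps in direction $l$ to the end. The remaining initial part already ends at $x$. Along it, the moduli of $H$ in direction $l$ do not change. Hence $|H(x,x')|=|A(x,x')|$ for $x\ne x'$, and each $A_l$ has a connected graph.

On edges, $\omega=H/A$ has modulus $1$ and satisfies $\omega(x,x')\omega(x',x)=1$. It equals $1$ on the axes through $o$, and its product along a path is invariant under the interchanges above. Sorting a closed path at $o$ by direction turns it into a succession of closed paths on these axes. So the product of $\omega$ along every closed path is $1$. Therefore $\omega(x,x')=G(x)\overline{G(x')}$ for a unimodular function $G$. After conjugation, we may assume $H=A+w$, where $w$ is a real diagonal matrix.

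\emph{Step 3: order $t^6$.} Take a square with $a=A_l(1,0)\ne0$ and $b=A_m(1,0)\ne0$, and start at $j=00$. Subtracting a constant, assume $w(j)=0$. Put
\[
w_0(x)=\sum_nw(j[n,x_n]),\qquad H_0=A+w_0,\qquad R=w-w_0 .
\]
The matrix $H_0$ is a Kronecker sum, so its covariances vanish.

Let $h(x)$ be the number of coordinates in which $x$ and $j$ differ. Then $R(x)=0$ for $h(x)\le1$. The amplitudes $\Psi_t(x)$ of $H$ and $\Psi^0_t(x)$ of $H_0$ are $O(t^{h(x)})$. Every term in their difference contains a factor $R$, so the difference is $O(t^{3+|h(x)-2|})$. The probabilities therefore differ by $O(t^5)$ if $h(x)\le2$, and by $O(t^7)$ if $h(x)\ge3$. Since both marginals in $C_{00}^{lm}(1,1;t)$ are $O(t^2)$, it follows that
\begin{equation}\label{cov}
C_{00}^{lm}(1,1;t)=|\Psi_t(11)|^2-|\Psi^0_t(11)|^2+O(t^7).
\end{equation}

Set $\delta=R(11)$ and $\xi=w(10)+w(01)-2w(00)$. For values $z\notin\{0,1\}$, set $\theta_z=A_l(1,z)A_l(z,0)/a$ and $\theta'_z=A_m(1,z)A_m(z,0)/b$. Put
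\[
\theta=\sum_z\theta_z+\sum_z\theta'_z,\qquad\Lambda=\sum_z\theta_zR(z1)+\sum_z\theta_z'R(1z).
\]
The $(11,00)$ entries of $H_0^2$, $H_0^3$ and $H_0RH_0^2$ are $2ab$, $3ab(\xi+\theta)$ and $2ab(\xi\delta+\Lambda)$, respectively. Also $H^n|j\rangle=H_0^n|j\rangle$ for $n\le2$, and
\[
(H^3-H_0^3)|j\rangle=RH_0^2|j\rangle,\qquad(H^4-H_0^4)|j\rangle=(H_0RH_0^2+RH_0^3+R^2H_0^2)|j\rangle .
\]
Thus
\begin{align*}
\Psi^0_t(11)&=-t^2ab\Bigl[1+\frac{it}2(\xi+\theta)+O(t^2)\Bigr],\\
\Psi_t(11)-\Psi_t^0(11)&=-t^2ab\Bigl[\frac{it\delta}3-\frac{t^2}{24}\bigl(5\xi\delta+3\theta\delta+2\delta^2+2\Lambda\bigr)+O(t^3)\Bigr].
\end{align*}
Substituting these into Eq.~\eqref{cov}, we obtain
\begin{equation}\label{six}
C_{00}^{lm}(1,1;t)=-\frac{|ab|^2t^6}{36}\bigl(2\delta^2+3\delta\xi+3\,\mathrm{Re}(2\Lambda-\delta\theta)\bigr)+O(t^7).
\end{equation}

Now start from $11$, that is, interchange the labels $0$ and $1$ in both coordinates. The mixed difference $\delta=w(11)-w(10)-w(01)+w(00)$ is unchanged, $\xi$ becomes $-\xi-2\delta$, and $\theta_z,\theta'_z$ are conjugated. The coefficient of $\theta_z$ in $2\Lambda-\delta\theta$ is $2D_z-D_0-D_1$, where $D_z=w(z1)-w(z0)$. It changes sign, and so does the coefficient of $\theta_z'$. Adding the two expansions gives
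\[
C_{00}^{lm}(1,1;t)+C_{11}^{lm}(0,0;t)=\frac{|ab|^2\delta^2}{18}\,t^6+O(t^7).
\]
By (a), $\delta=0$. So the mixed difference of $w$ vanishes on every square of edges. Since each $A_l$ has a connected graph, $w$ is a sum of functions of single coordinates. This proves (b).

For the last assertion, let $H$ be the adjacency matrix of $\{0,1\}^2$ plus $|11\rangle\langle11|$. Its diagonal is not additive, so (b) fails. But Eq.~\eqref{six}, whose derivation used only the form $H=A+w$, shows that all covariances are $O(t^6)$.
\end{proof}

\section{Summary}\label{summary}
We characterized the time scaled independence of \cite{ikn} among all reversible multi-dimensional birth and death chains without holding. Independence from one vertex forces each coordinate to be the CTQW on the corresponding axis, and leaves room for a large family of non-product chains. On a finite box, $d-1$ suitable corners exclude this family, and no smaller set of corners does. When all starting vertices are used, pairwise independence up to order $t^6$ characterizes Kronecker sums, up to diagonal phases, on arbitrary connected finite graphs.

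Two problems remain open. Our proof of Theorem \ref{main} uses the reality of the functions $\phi_x$, and we do not know whether the theorem survives state-dependent holding probabilities. We also do not know whether the rank criterion in Theorem \ref{corners}\,(iv) holds for sets of corners in every finite box.

\end{document}
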